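\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\Delta}}
\def\dist{\operatorname{dist}}
\def\conv{\operatorname{conv}}
\def\sgn{\operatorname{sgn}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}
\def\bA{{\mathbf A}}\def\bB{{\mathbf B}}\def\bE{{\mathbf E}}
\def\bI{{\mathbf I}}\def\bM{{\mathbf M}}
\def\bb{{\mathbf b}}\def\be{{\mathbf e}}\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}\def\bw{{\mathbf w}}\def\bx{{\mathbf x}}\def\by{{\mathbf y}}

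\begin{document}

\title[Maximizers without strict admissibility]
{Maximizers and sharp stability for Rogers-Brascamp-Lieb-Luttinger functionals without strict admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tuples of sets of given measures that maximize a Rogers-Brascamp-Lieb-Luttinger functional, in every dimension and with no admissibility or genericity hypothesis. This settles the weakly admissible case, left open by Christ and O'Neill. For all admissible data we prove a stability inequality and compute its optimal exponent. For the borderline Riesz-Sobolev inequality in dimension $d\ge2$ that exponent is $d+3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d,m\ge1$ and a finite family $\cL=(L_j:j\in J)$ of linear forms on $\R^m$. We assume throughout that the forms are nonzero, that no two are proportional, and that they span $(\R^m)^*$. A form $\sum_i a_ix_i$ also defines a map $(\R^d)^m\to\R^d$, for which we use the same symbol. To a tuple $\bE=(E_j:j\in J)$ of subsets of $\R^d$ of finite measure we associate
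\[
\cK(\bE)=\{\bx\in(\R^d)^m: L_j\bx\in E_j\text{ for all }j\},
\qquad \Phi(\bE)=|\cK(\bE)|.
\]
Sets that differ by null sets are identified. Let $E^\star$ be the centered ball of measure $|E|$. The inequality of Rogers \cite{rogers} and Brascamp, Lieb and Luttinger \cite{BLL} asserts that
\begin{equation}\label{eq:BLL}
D(\bE):=\Phi(\bE^\star)-\Phi(\bE)\ge0.
\end{equation}
It holds also when proportional forms are allowed.

Prescribe the measures $|E_j|=e_j>0$, and let $r_j$ be the radius of $E_j^\star$. We call $\bE$ a maximizer if $D(\bE)=0$. The deficit $D$ is unchanged when $E_j$ is replaced by $\psi(E_j)+L_j\bv$, with $\psi\in\operatorname{Sl}(d)$ and $\bv\in(\R^d)^m$. Christ and O'Neill \cite{CO} studied strictly admissible data for $d\ge2$, with the conclusion that these symmetries generate all maximizers from $\bE^\star$. They posed the problem of finding all maximizers for data that are admissible but not strictly so.

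Our first theorem solves this problem. The clusters, types and signs in its statement are defined in \S\ref{sec:defs}. They depend only on the position of the points $L_j/r_j$ in the polytope $\conv\{\pm L_j/r_j\}$. Let $B$ denote the closed unit ball of $\R^d$, and let $\omega=|B|$.

\begin{theorem}[Maximizers]\label{thm:main}
Let $d\ge1$ and let $(\cL,\be)$ be admissible. Then $\bE$ is a maximizer if and only if
\begin{equation}\label{eq:max}
E_j=r_j\sigma_jG_{[j]}+L_j\bv\qquad\text{for all }j\in J.
\end{equation}
Here $\bv\in(\R^d)^m$, $\sigma_j$ is the sign of $j$, $[j]$ is the cluster of $j$, and $G_{[j]}$ is a set of measure $\omega$ which is
\begin{itemize}
\item an ellipsoid centered at $0$, if the cluster is of ellipsoidal type;
\item a convex body symmetric about $0$, if it is of symmetric type;
\item any convex body, if it is of convex type;
\item any measurable set, if it is of free type.
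\end{itemize}
\end{theorem}

Inadmissible data are covered by Corollary~\ref{cor:slack}. Our second main result, Theorem~\ref{thm:stab}, bounds $D(\bE)$ below by a power of the distance to the maximizers, and gives the optimal power for every admissible $(\cL,\be)$. Its simplest weakly admissible instance is the following.

\begin{corollary}\label{cor:RS}
Let $d\ge2$ and $0<t<1$. Let $X,Y,Z\subset\R^d$ have measure $1$, and let $\eps$ be the measure of $\{(x,y)\in X\times Y:(1-t)x+ty\notin Z\}$. There are a convex body $G$ and $a,a'\in\R^d$ such that
\[
|X\sd(G+a)|+|Y\sd(G+a')|+|Z\sd(G+(1-t)a+ta')|\le C_{d,t}\,\eps^{1/(d+3)}.
\]
No larger exponent is possible.
\end{corollary}

Burchard \cite{burchard} found the maximizers for the Riesz-Sobolev functional, including the borderline case, and for $|J|=m+1$. Christ and Flock \cite{CF} treated $(m,d)=(2,1)$. For strictly admissible data, stability with exponent $2$ is due to Christ for the Riesz-Sobolev functional \cite{christRS} and for $d=1$ \cite{christBLL}, and to Christ and O'Neill \cite{CO} for $d\ge2$. The result for $d=1$ assumes a genericity condition, which we remove.

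The hypotheses of \cite[Theorem 1.1]{CO} need one addition. The forms $x_1$, $x_2$, $x_1+x_2$, $x_3$, $x_4$, $x_3+x_4$, with equal measures, satisfy them. Yet $\Phi$ then factors, so the first three sets of a maximizer can be eccentric ellipsoids while the last three are balls. Theorem~\ref{thm:rigid} includes the required indecomposability, and we prove it in full.

Corollary~\ref{cor:RS} is related to stability for the Brunn-Minkowski inequality \cite{christBM}, \cite{FJ}, \cite{FMP}, \cite{HST}, whose sharp form is due to Figalli, van Hintum and Tiba \cite{FHT}. Those works assume that the entire sumset is small, whereas here only most sums are controlled. Carlen and Maggi \cite{CM} obtained stability for the Riesz inequality with one factor a fixed radial function. One-dimensional inverse theorems for convolutions appear in \cite{christ1d}.

The proof has two independent parts. The first, in \S\ref{sec:rigid}, takes from \cite{christRS}, \cite{christBLL}, \cite{CO} the use of a flow, of a second order expansion, and of one-dimensional slices. A passage to weak limits replaces their spectral analysis. The second part, in \S\ref{sec:border}, is an induction on scales for the borderline functional. Partitions into pieces of matching volumes are classical for the Brunn-Minkowski inequality. Their use in stability, with translations determined by the walls of the pieces, comes from \cite{FHT}. A thin boundary layer is absorbed in a similar way in \cite{HST}. Since we argue by compactness, our constants are not explicit.

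\section{Definitions, hypotheses, and the stability theorems}\label{sec:defs}

Dividing $L_j$ and $E_j$ by $r_j$ does not change $\Phi$. From now on we therefore take $r_j=1$, so that $\bE^\star=\bB=(B,\dots,B)$. Let
\[
\cP=\conv\{\pm L_j:j\in J\}\subset(\R^m)^*,
\]
and let $\|\cdot\|$ be the norm with unit ball $\cP$. For $\ell\in\partial\cP$, let $k(\ell)$ be the dimension of the smallest face of $\cP$ containing $\ell$, and put
\[
\alpha(\ell)=\tfrac12(d+1)k(\ell).
\]
We abbreviate $k_j=k(L_j)$ and $\alpha_j=\alpha(L_j)$.

\begin{definition}[Admissibility]
An index $j$ is \emph{essential} if $L_j$ is a vertex of $\cP$, \emph{tangent} if $L_j$ is any other boundary point, and \emph{slack} if $\|L_j\|<1$. The set of essential indices is $J_0$. The data are \emph{admissible} if no index is slack.
\end{definition}

Since $\|L\|=\max\{Lx: |L_jx|\le1\text{ for all }j\}$, this is admissibility in the sense of \cite{CO}. Strict admissibility in that sense implies $J=J_0$.

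\begin{definition}[Blocks]
A \emph{circuit} is a minimal subset of $J_0$ whose forms are linearly dependent. The \emph{blocks} are the classes of the smallest equivalence relation on $J_0$ for which each circuit lies in one class. A block is \emph{rigid} if it is not a singleton. The family $\cL$ is \emph{rigid} if $J$ is a single rigid block.
\end{definition}

Circuits have at least three elements. Every linear relation among the essential forms is a sum of relations supported on circuits. Hence $(\R^m)^*$ is the direct sum of the spaces $W_\beta=\operatorname{span}\{L_i:i\in\beta\}$, as $\beta$ ranges over the blocks. Rigidity of a family is an open condition, because vertices persist and ranks do not drop under small perturbations.

For $j\notin J_0$ write
\begin{equation}\label{eq:decomp}
L_j=\sum_\beta t_{j\beta}\ell_{j\beta},\qquad
\ell_{j\beta}\in W_\beta,\quad\|\ell_{j\beta}\|=1,\quad t_{j\beta}>0.
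\end{equation}
We say that $j$ \emph{meets} the blocks occurring in this sum. If $\beta=\{i\}$, then $\ell_{j\beta}=\sigma_{j\beta}L_i$ for some $\sigma_{j\beta}=\pm1$. If $\beta$ is rigid we put $\sigma_{j\beta}=1$.

The polytope $\cP$ is the convex hull of the polytopes $\conv\{\pm L_i:i\in\beta\}$, which lie in independent subspaces. Thus $\sum_\beta t_{j\beta}=\|L_j\|$. For tangent $j$, the smallest face containing $L_j$ is the convex hull of the smallest faces containing the $\ell_{j\beta}$, so
\begin{equation}\label{eq:join}
k_j+1=\sum_\beta\big(k(\ell_{j\beta})+1\big).
\end{equation}

\begin{definition}[Clusters, types and signs]
Let $\Gamma$ be the multigraph whose vertices are the blocks, and in which each tangent index $j$ joins each pair $\beta\ne\beta'$ of blocks that it meets by an edge of sign $\sigma_{j\beta}\sigma_{j\beta'}$ and weight $k_j$. A \emph{cluster} is a connected component of $\Gamma$. Essential and tangent indices belong to the cluster of the blocks they lie in or meet.

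A cluster is \emph{ellipsoidal} if it contains a rigid block, and \emph{free} if it consists of one singleton block. Any other cluster is \emph{symmetric} if it contains a cycle whose signs have product $-1$, and \emph{convex} if it does not. Cycles of length two are allowed.

In a convex cluster, choose signs $\sigma_\beta$ so that every edge $\beta\beta'$ has sign $\sigma_\beta\sigma_{\beta'}$. Put $\sigma_i=\sigma_\beta$ if $\beta=\{i\}$, and $\sigma_j=\sigma_{j\beta}\sigma_\beta$ if $j$ is tangent and meets $\beta$; the choice of $\beta$ is immaterial. In other clusters all $\sigma_\beta$ and $\sigma_j$ equal $1$.
\end{definition}

Let $\cM$ be the set of tuples \eqref{eq:max}, and let
\[
\dist(\bE,\cM)=\inf_{\bM\in\cM}\max_j|E_j\sd M_j|.
\]
Let $k_{\max}$ be the largest $k_j$ over tangent $j$, or $0$ if there are none. Let $k_*$ be the least $k\ge0$ such that deleting all edges of weight greater than $k$ changes neither the partition of the blocks into clusters nor their types. Define
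\begin{equation}\label{eq:p}
p=\begin{cases}
\max\big(1+k_{\max},\,2\big)&\text{if }d=1,\\[2pt]
\max\big(1+\tfrac12(d+1)k_{\max},\ 2+(d+1)k_*\big)&\text{if }d\ge2.
\end{cases}
\end{equation}

\begin{theorem}[Sharp stability]\label{thm:stab}
Let $d\ge1$ and let the data be admissible. There is $c>0$ such that
\[
D(\bE)\ge c\,\dist(\bE,\cM)^p
\]
for all $\bE$ with the prescribed measures. If $|J|>m$, the inequality is false for every smaller exponent.
\end{theorem}

If $|J|=m$, every tuple is a maximizer. For rigid families $p=2$, and the constant is locally uniform.

\begin{theorem}\label{thm:rigid}
Let $d\ge1$ and let $\cS$ be a compact set of rigid families. There is $c>0$ such that for all $\cL\in\cS$, and all $\bE$ with $|E_j|=\omega$,
\[
D(\bE)\ge c\inf_{\psi,\bv}\max_j|E_j\sd(\psi(B)+L_j\bv)|^2,
\]
where $\psi\in\operatorname{Sl}(d)$ and $\bv\in(\R^d)^m$.
\end{theorem}

\begin{corollary}[Arbitrary data]\label{cor:slack}
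Without the admissibility hypothesis, $\bE$ is a maximizer if and only if \eqref{eq:max} holds for all essential and tangent indices, and for each slack $j$ the set $E_j-L_j\bv$ contains almost every point at which the convolution of the indicator functions of the sets
$t_{j\beta}\sigma_{j\beta}\sigma_\beta G_{[\beta]}$ is positive. Here $\beta$ ranges over the blocks met by $j$, and $[\beta]$ is the cluster of $\beta$.
\end{corollary}

\begin{example}
The forms $x_1$, $x_2$, $(1-t)x_1+tx_2$ give one convex cluster with $k_{\max}=k_*=1$. Thus Corollary~\ref{cor:RS} is a case of Theorem~\ref{thm:stab}. The forms $x_1$, $x_2$, $\frac12(x_1+x_2)$, $\frac12(x_1-x_2)$ give one symmetric cluster. Their maximizers are generated by arbitrary centrally symmetric convex bodies.
\end{example}

\section{Tools, and two families of kernels}

\subsection{Results used}
Besides \eqref{eq:BLL} and standard convex geometry, we use four known results.

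\smallskip\noindent
(F) \emph{The flow} (\cite{christRS}, \cite{christBLL}, \cite[Lemma 4.1]{CO}, based on \cite{BLL}). For each tuple $\bE$ of bounded sets there is a path $\bE(s)$, $0\le s\le1$, from $\bE$ to $\bE^\star$. It preserves the measures, it is continuous with respect to symmetric difference, and $\Phi(\bE(s))$ is nondecreasing.

\smallskip\noindent
(FMP) \cite{FMP}. Let $X,Y\subset\R^n$ be convex bodies. Put $\lambda=(|X|/|Y|)^{1/n}$ and $a=\inf_w|X\sd(\lambda Y+w)|/|X|$. Then
\[
|X+Y|^{1/n}\ge\big(|X|^{1/n}+|Y|^{1/n}\big)\big(1+c_n\min(\lambda,\lambda^{-1})a^2\big).
\]

\noindent
(HST) \cite{HST}. For $d\ge2$ and $0<t<1$ there are $c,C>0$ with the following property. If $H\subset\R^d$ is compact, $|H|>0$, and $\xi=|(1-t)H+tH|-|H|\le c|H|$, then $|\conv(H)\setminus H|\le C\xi$.

\smallskip\noindent
(PL) \emph{Equality in the Pr\'ekopa-Leindler inequality} \cite{dubuc}. Let $f,h,u\ge0$ satisfy $u((1-t)x+ty)\ge f(x)^{1-t}h(y)^t$ for all $x,y$, and $\int f=\int h=1\ge\int u$. Then there are a log-concave $\phi$ and $a,a'\in\R^d$ such that $f,h,u$ agree almost everywhere with the translates of $\phi$ by $a$, $a'$ and $(1-t)a+ta'$.

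\begin{lemma}\label{lem:poly}
Let $p_1,\dots,p_N\in\R^n$ be distinct, and put $P(\bb)=\{x:p_i\cdot x\le b_i\text{ for all }i\}$. Let $\one=(1,\dots,1)$. Suppose that $P(\one)$ is bounded and that each inequality defines one of its facets. Fix $0<t<1$. For $\bb,\bb'$ near $\one$ put
\[
e=|P((1-t)\bb+t\bb')|-\min(|P(\bb)|,|P(\bb')|).
\]
Then $\big||P(\bb)|-|P(\bb')|\big|\le Ce$, and there is $w$ with $|b_i'-b_i-p_i\cdot w|\le C\sqrt e$ for all $i$. The constants are locally uniform in $(p_i)$.
\end{lemma}

\begin{proof}
Since $P((1-t)\bb+t\bb')\supset(1-t)P(\bb)+tP(\bb')$, the Brunn-Minkowski inequality gives the first assertion. Then (FMP) gives $w$, necessarily small, with $|P(\bb')\sd(P(\bb)+w)|\le C\sqrt e$. In a fixed neighborhood of a relative interior point of the $i$th facet of $P(\one)$, these two polytopes coincide with the half-spaces $p_i\cdot x\le b_i'$ and $p_i\cdot x\le b_i+p_i\cdot w$. The second assertion follows.
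\end{proof}

\subsection{Marginal densities}
Fix $\ell\in\partial\cP$ and write $\alpha=\alpha(\ell)$. For a tuple $\bA$, let $g_\bA$ be the density of the image under $\ell$ of Lebesgue measure on $\cK(\bA)$.

\begin{lemma}\label{lem:marg}
\textup{(a)} $g_\bB(y)\ge c(1-|y|)^\alpha$ for almost every $y\in B$.

\textup{(b)} $\int\min(g_\bA,\tau)\ge\int\min(g_{\bA^\star},\tau)-D(\bA)$ for all $\bA$ and $\tau>0$.

\textup{(c)} There is $\kappa_0>0$ with the following property. If $\omega-\delta\le|A_j|\le\omega$ for all $j$ and $0<\eta\le1$, then $h=\min(g_\bA/(\kappa_0\eta^\alpha),1)$ satisfies
\[
\int h\ge\omega-C\big(\delta+\eta+\eta^{-\alpha}D(\bA)\big).
\]
\end{lemma}

\begin{proof}
(a) Let $\cF$ be the smallest face containing $\ell$. Choose $\xi\in\R^m$ that takes the value $1$ on $\cF$ and smaller values on the rest of $\cP$. Let $V\subset\R^m$ be the common kernel of the forms in $\cF$, and write $\ker\ell=U\oplus V$, so that $\dim U=k(\ell)$.

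Let $y=(1-s)\theta$ with $|\theta|=1$. The fiber $\{\ell\bx=y\}$ consists of the points $\bx=\xi\otimes y+\bu+\bw$, with $\bu\in U\otimes\R^d$ and $\bw\in V\otimes\R^d$. Require that $|\bw|\le c$, and that each of the $k(\ell)$ components $u\in\R^d$ of $\bu$ satisfy $|u\cdot\theta|\le cs$ and $|u|\le c\sqrt s$. The set so defined has measure at least $c's^\alpha$.

If $\pm L_j\in\cF$ for one choice of sign, then $|L_j\bx|^2=|y\pm L_j\bu|^2\le1$ when $c$ is small. Otherwise $|L_j\xi|<1$, and again $|L_j\bx|\le1$ when $c$ is small. So the set lies in $\cK(\bB)$.

(b) Let $Z=\{g_\bA>\tau\}$. Inequality \eqref{eq:BLL}, for the family enlarged by $\ell$, gives $\int_Zg_\bA\le\int_{Z^\star}g_{\bA^\star}$. Therefore
\[
\int\min(g_\bA,\tau)=\Phi(\bA)-\int_Zg_\bA+\tau|Z|
\ge\int_{\R^d\setminus Z^\star}g_{\bA^\star}+\tau|Z^\star|-D(\bA),
\]
which implies (b).

(c) We may assume $\delta\le\omega/2$. Each $A_j^\star$ contains $\lambda B$, where $\lambda^d=1-\delta/\omega$. By (a) and scaling, $g_{\bA^\star}\ge\kappa_0\eta^\alpha$ on $\lambda(1-\eta)B$. Now apply (b).
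\end{proof}

\subsection{First order kernels}
Let $\cL$ be rigid. Define $K_j$ by requiring that $\int_AK_j$ be the value of $\Phi$ with $A$ in position $j$ and $B$ in the other positions. Up to a constant factor, $K_j(y)$ is the volume of the slice
\[
\Sigma_y=\{\bx:L_j\bx=y,\ |L_i\bx|\le1\text{ for }i\ne j\}.
\]
The slices are bounded, because $j$ lies in a circuit and so the other forms span. The function $K_j$ is radial, and we write $K_j(1)$ for its value on the unit sphere. By the Brunn-Minkowski inequality, $K_j^{1/((m-1)d)}$ is concave on its support. In particular $K_j$ is radially nonincreasing. Since $L_j$ is a vertex, $K_j$ is positive near the unit sphere, and hence Lipschitz there.

\begin{lemma}\label{lem:K}
$|K_j(y)-K_j(1)|\ge c\min(1,||y|-1|)$, with $c>0$ locally uniform in $\cL$.
\end{lemma}

\begin{proof}
The quantities $K_j(0)$ and $K_j(1)>0$ depend continuously on $\cL$. By concavity, it suffices to show that they are unequal.

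Suppose that they are equal, and fix a unit vector $\theta$. The equality case of the Brunn-Minkowski inequality gives $\bx_0$ with $L_j\bx_0=\theta$ and $\Sigma_{s\theta}=\Sigma_0+s\bx_0$ for $|s|\le1$. Let $i\ne j$. As $L_i$ is a vertex, there is $\xi\in\R^m$ with $L_i\xi=1$ and $|L_l\xi|<1$ for $l\ne i$. Then $\xi\otimes\theta\in\Sigma_{s\theta}$ with $|s|<1$. Hence $|\theta\pm\eps L_i\bx_0|\le1$ for small $\eps>0$, which forces $L_i\bx_0=0$. This holds for all $i\ne j$, so $\bx_0=0$, a contradiction.
\end{proof}

\section{Rigid families}\label{sec:rigid}

We prove Theorem~\ref{thm:rigid}, first for $d=1$ and then for $d\ge2$. Here $\cM$ consists of the tuples $(\psi(B)+L_j\bv)$.

\subsection{Expansion and weak limits}
Regard $\Phi$ as a multilinear form in functions. Any two of the $L_j$ belong to a basis drawn from $\cL$. Therefore, for $i\ne j$,
\begin{equation}\label{eq:bilinear}
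|\Phi((h_l)_{l\in J})|\le C\|h_i\|_1\|h_j\|_1
\end{equation}
whenever the other $h_l$ are bounded in $L^1\cap L^\infty$.

Let $f_j=\one_{E_j}-\one_B$ and $\delta(\bE)=\max_j\|f_j\|_1$. Order $J$ and telescope twice. This gives $D(\bE)=U(\bE)-R(\bE)$, where
\[
U(\bE)=-\sum_j\int K_jf_j,\qquad
R(\bE)=\sum_{i<j}\iint M^\bE_{ij}(y,z)f_i(y)f_j(z)\,dy\,dz.
\]
The kernel $M_{ij}^\bE$ is that of the bilinear form obtained by placing $E_l$ in the positions $l<i$, and $B$ in the remaining positions other than $i,j$. Since $\int f_j=0$, Lemma~\ref{lem:K} and \eqref{eq:bilinear} give
\begin{gather}
U(\bE)=\sum_j\int|K_j-K_j(1)|\,|f_j|
\ge c\sum_j\int\min(1,||y|-1|)|f_j|\ge c'\delta(\bE)^2,\label{eq:Ulow}\\
U(\bE)\le D(\bE)+C\delta(\bE)^2.\label{eq:Uup}
\end{gather}
Let $d\theta$ be surface measure on $S^{d-1}$, which is counting measure if $d=1$.

\begin{lemma}\label{lem:weak}
Suppose that $\cL^n\to\cL$, all these families being rigid. Suppose that $\delta_n\to0$, $\delta(\bE^n)=O(\delta_n)$ and $D(\bE^n)=O(\delta_n^2)$, the deficits being those of $\cL^n$. Along a subsequence, $f_j^n/\delta_n$ converges, against bounded continuous functions, to $F_j\,d\theta$ for some $F_j\in L^1(S^{d-1})$. Moreover
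\[
\delta_n^{-2}R(\bE^n)\to\sum_{i<j}\iint M_{ij}^\bB(\theta,\theta')F_i(\theta)F_j(\theta')\,d\theta\,d\theta',
\]
where $M_{ij}^\bB$ is formed with $\cL$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ulow} and \eqref{eq:Uup}, for each $\lambda\ge1$ and large $n$,
\begin{equation}\label{eq:shell}
\int_{||y|-1|>\lambda\delta_n}|f_j^n|\le C\delta_n/\lambda.
\end{equation}
So the positive and negative parts of $f_j^n/\delta_n$ converge along a subsequence to measures on the sphere. For each $\lambda$, each limit is bounded by $C\lambda\,d\theta$ plus a measure of mass at most $C/\lambda$. Hence the limits are absolutely continuous.

Fix $i<j$ and $\lambda$. In the kernel, replace each $E_l^n$ by the set that agrees with it in the shell $||y|-1|\le\lambda\delta_n$ and with $B$ elsewhere. By \eqref{eq:bilinear} and \eqref{eq:shell}, this changes $R$ by $O(\delta_n^2/\lambda)$. Call the new kernel $M^n$.

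Complete $L_i,L_j$ to a basis drawn from $\cL$. The same indices give a basis drawn from $\cL^n$, and we use it as coordinates $(y,z,\bw)$. Then $M^n(y,z)$ is a convergent constant times the integral, over a bounded set of $\bw$, of a product of indicator functions. These are evaluated at $a_l^ny+b_l^nz+\ell_l^n\bw$, where the coefficients converge to some $a_l,b_l,\ell_l$. The corresponding sets lie between $(1-\lambda\delta_n)B$ and $(1+\lambda\delta_n)B$.

Thus the $M^n$ are uniformly bounded. By dominated convergence, $M^n(y_n,z_n)\to M^\bB_{ij}(y,z)$ whenever $(y_n,z_n)\to(y,z)$, unless $|a_ly+b_lz|=1$ for some $l\ne i,j$ with $\ell_l=0$.

For such $l$ we have $L_l=a_lL_i+b_lL_j$ and $a_lb_l\ne0$. If $d\ge2$, the exceptional pairs $(\theta,\theta')$ of unit vectors form a null set, since the condition determines $\theta\cdot\theta'$. If $d=1$ there are none. Indeed, $|a_l\pm b_l|=1$ would express one of the three forms as a proper convex combination of the other two, up to signs, whereas all three are vertices.

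Weak convergence of the product measures now gives convergence of the integrals of $M^n$. Finally let $\lambda\to\infty$.
\end{proof}

\subsection{Reduction to identifying the limit}
It suffices to prove Theorem~\ref{thm:rigid} when $\dist(\bE,\cM)\le\delta_0$, for some $\delta_0>0$. Indeed, we may assume by approximation that the sets are bounded. If the distance exceeds $\delta_0$, follow (F) until it equals $\delta_0$. This gives $D(\bE)\ge c\delta_0^2$, which is enough because the distance never exceeds $2\omega$.

If the local statement fails, there are $\cL^n\to\cL\in\cS$ and $\bE^n$ with
\[
0<\delta_n=\dist(\bE^n,\cM^n)\to0,\qquad D(\bE^n)=o(\delta_n^2),
\]
where $\cM^n$ is the set $\cM$ of the family $\cL^n$. After applying symmetries, $\delta(\bE^n)\le2\delta_n$. Let $(F_j)$ be the limit given by Lemma~\ref{lem:weak}. Note that $\int F_j\,d\theta=0$.

\begin{lemma}\label{lem:identify}
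There are $\bv\in(\R^d)^m$ and a symmetric matrix $A$ of trace zero such that $F_j(\theta)=(A\theta+L_j\bv)\cdot\theta$ for all $j$.
\end{lemma}

Granting this, let $\Psi_j^n(y)=e^{-\delta_nA}y-\delta_nL_j^n\bv$ and $\tilde E_j^n=\Psi_j^n(E_j^n)$. The deficit and the distance are unchanged, and $\delta_n\le\delta(\tilde\bE^n)=O(\delta_n)$. For a test function $\varphi$,
\[
\int\varphi\,(\one_{\tilde E_j^n}-\one_B)
=\int(\varphi\circ\Psi_j^n)f_j^n+\int_B(\varphi\circ\Psi_j^n-\varphi).
\]
Divided by $\delta_n$, the first term on the right tends to $\int\varphi F_j\,d\theta$. By the divergence theorem, the second tends to the negative of this.

So the limit functions of $\tilde\bE^n$ vanish, and Lemma~\ref{lem:weak} gives $R(\tilde\bE^n)=o(\delta_n^2)$ along a subsequence. Then $U(\tilde\bE^n)=o(\delta_n^2)$, contradicting \eqref{eq:Ulow}. It remains to prove Lemma~\ref{lem:identify}. Put $\Lambda=\{(L_jv)_{j\in J}:v\in\R^m\}$, and define $\Lambda^n$ likewise.

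\subsection{The limit for $d=1$}
Here $F_j(\pm1)=\pm w_j$, and we must show that $(w_j)\in\Lambda$. Let $I_j^n=[-1,1]+s_j^n$ be the interval that has the same measure as $E_j^n$ on each half-line. Then $s_j^n/\delta_n\to w_j$.

Monotonicity of $K_j$ gives $U(\bI^n)\le U(\bE^n)$. Thus Lemma~\ref{lem:weak} applies to $\bI^n$, with the same limit $(F_j)$. Consequently
\[
D(\bI^n)\le D(\bE^n)+o(\delta_n^2)=o(\delta_n^2).
\]
As in \cite{christBLL}, we compare the polytope $\cK(\bI^n)=\{\pm L_j^nx\le1\pm s_j^n\}$ with its reflection $\{\pm L_j^nx\le1\mp s_j^n\}$. Lemma~\ref{lem:poly}, with $t=\frac12$ and $e=D(\bI^n)$, gives $\dist((s_j^n)_j,\Lambda^n)=o(\delta_n)$. Hence $(w_j)\in\Lambda$. This proves Theorem~\ref{thm:rigid} for $d=1$.

\subsection{The limit for $d\ge2$}
Fix $u\in S^{d-1}$. For $x'\in u^\perp$ with $|x'|<\frac12$, and $F\in L^1(S^{d-1})$, put
\begin{gather*}
T_uF(x')=\frac{F(\theta^+)-F(\theta^-)}{\sqrt{1-|x'|^2}},\qquad\theta^\pm=x'\pm\sqrt{1-|x'|^2}\,u,\\
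q_j^n(x')=\delta_n^{-1}\int_\R\sgn(s)\one_{E_j^n}(x'+su)\,ds.
\end{gather*}
In the last integral $\one_{E_j^n}$ may be replaced by $f_j^n$. Hence $q_j^n\to T_uF_j$ in the sense of distributions, and by \eqref{eq:shell} the $q_j^n$ are uniformly integrable.

For $\by\in(u^\perp)^m$, let $D_n(\by)\ge0$ be the one-dimensional deficit of the tuple of slices $\{s:L_j^n\by+su\in E_j^n\}$. By Fubini's theorem, $\int D_n$ is the increase of $\Phi$ under Steiner symmetrization in the direction $u$. By \eqref{eq:BLL} it is at most $D(\bE^n)=o(\delta_n^2)$.

Fix a small $\eps>0$, independent of $u$, and consider $|\by|<\eps$. Outside a set of $\by$ whose measure tends to $0$, all the slices are within $C\eps$ of $[-1,1]$ in measure, and $D_n(\by)\le\eps^2$. After normalization, the one-dimensional data then lie in a fixed compact set of rigid families.

By the case $d=1$, there is $v\in\R^m$ such that the $j$th slice is within $C\sqrt{D_n(\by)}$ of an interval centered at $L_j^nv$. That interval contains $0$, so
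\[
|\delta_nq_j^n(L_j^n\by)-2L_j^nv|\le C\sqrt{D_n(\by)}.
\]
Thus the distance from $(q_j^n(L_j^n\by))_j$ to $\Lambda^n$ tends to $0$ in measure, and by uniform integrability in $L^1$. Writing $\phi_j=T_uF_j$, we conclude that
\begin{equation}\label{eq:funceq}
(\phi_j(L_j\by))_{j\in J}\in\Lambda\qquad\text{for almost every }|\by|<\eps.
\end{equation}

Let $\sum_{l\in I}c_lL_l=0$ be the relation of a circuit $I$, and let $i\ne j\in I$. Choose $\xi\in\R^m$ annihilated by the other forms of the circuit, with $c_iL_i\xi=1=-c_jL_j\xi$. Differentiate the identity $\sum_{l\in I}c_l\phi_l(L_l\by)=0$ in the directions $\xi\otimes x'$. As distributions,
\[
(\nabla\phi_i)(L_i\by)=(\nabla\phi_j)(L_j\by).
\]
Since $L_i\by$ and $L_j\by$ are independent variables, both gradients equal the same constant near $0$. Now $J$ is a single block. So on a ball $|x'|<\eps'$, with $\eps'$ independent of $u$, all the $\phi_j$ are affine with a common gradient. By \eqref{eq:funceq}, their constant terms form a vector in $\Lambda$.

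Let $\mathcal V$ be the space of those $F\in L^1(S^{d-1})$ for which every $T_uF$ is affine on $|x'|<\eps'$. It is closed and $O(d)$-invariant. It therefore contains the spherical harmonic components of its elements, these being weighted averages over $O(d)$. By irreducibility, for each $\nu$ it contains either all harmonics of degree $\nu$ or none but $0$.

Take $F=\operatorname{Im}(\theta_1+i\theta_d)^\nu$ and $u=(0,\dots,0,1)$. At the point $x_1=\cos\vartheta$ of the first axis, $T_uF=2\sin(\nu\vartheta)/\sin\vartheta$. This is a polynomial of degree $\nu-1$ in $x_1$. So $\mathcal V$ contains no nonzero harmonic of degree $\nu\ge3$.

It follows that $F_j(\theta)=(A_j\theta+w_j)\cdot\theta$, with $A_j$ symmetric of trace zero. Then $T_uF_j(x')=2w_j\cdot u+4A_ju\cdot x'$. Since $(w_j\cdot u)_j\in\Lambda$ for all $u$, we have $w_j=L_j\bv$ for some $\bv$. Since the gradients agree, every $u$ is an eigenvector of $A_i-A_j$, and the trace condition gives $A_i=A_j$. This proves Lemma~\ref{lem:identify} and Theorem~\ref{thm:rigid}.\qed

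\section{The borderline Riesz-Sobolev functional}\label{sec:border}

Fix $0<t<1$ and put $\gamma=2/(d+1)$. In this section $c,C$ depend only on $d$ and $t$. For $X,Y\subset\R^d$ of finite measure and $\tau>0$, let
\begin{gather*}
g_{X,Y}(z)=\int\one_X(z+tw)\one_Y(z-(1-t)w)\,dw,\\
N_\tau(X,Y)=\int\min(g_{X,Y}/\tau,1).
\end{gather*}
Thus $g_{X,Y}$ is the density of $(1-t)x+ty$ on $X\times Y$, and $N_\tau$ is a substitute for the measure of the sumset.

We record three facts. First, Lemma~\ref{lem:marg}(b) gives $N_\tau(X,Y)\ge N_\tau(X^\star,Y^\star)$. By Lemma~\ref{lem:marg}(a) and scaling, there is $C_0\ge1$ such that
\begin{equation}\label{eq:statBM}
N_\tau(X,Y)\ge v-C_0v^{1-\gamma}\tau^\gamma\qquad\text{if }|X|=|Y|=v.
\end{equation}
The comparison with balls also gives, if $|X_n|\to v$, $|Y_n|\to v'$ and $\tau_n\to0$,
\begin{equation}\label{eq:limBM}
\liminf N_{\tau_n}(X_n,Y_n)\ge v^{1-t}(v')^t.
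\end{equation}
Second, $g_{X,Y}\le t^{-d}|X|$ and $\int g_{X,Y}=|X||Y|$, so
\begin{equation}\label{eq:small}
N_\tau(X,Y)\ge t^d|Y|\qquad\text{if }|X|\ge\tau.
\end{equation}
Third, $\|g_{X,Y}-g_{X',Y'}\|_\infty\le C(|X\sd X'|+|Y\sd Y'|)$. Comparing with balls, we find $\kappa_1>0$ such that
\begin{equation}\label{eq:dense}
g_{X,Y}((1-t)x+ty)\ge\kappa_1r^d
\end{equation}
whenever $X$ and $Y$ have density at least $1-\kappa_1$ in the balls $B(x,r)$ and $B(y,r)$ respectively.

For $|X|=|Y|=v>0$ define
\begin{align*}
\cD_\tau(X,Y)&=N_\tau(X,Y)-v+2C_0v^{1-\gamma}\tau^\gamma\ \ge\ C_0v^{1-\gamma}\tau^\gamma,\\
\cA(X,Y)&=\inf_{G,a,a'}\big(|X\sd(G+a)|+|Y\sd(G+a')|\big)\ \le\ 2v,
\end{align*}
where $G$ ranges over convex bodies. Both quantities are unchanged by separate translations of $X$ and $Y$. If a linear map $\psi$ is applied to both sets and $\tau$ is multiplied by $|\det\psi|$, both are multiplied by $|\det\psi|$.

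\begin{proposition}\label{prop:core}
Let $|X|=|Y|=v$ and $\tau>0$. If $d\ge2$, then $\cA(X,Y)^2\le Cv\,\cD_\tau(X,Y)$. If $d=1$, then $\cA(X,Y)\le C\cD_\tau(X,Y)$.
\end{proposition}

\subsection{A qualitative statement}

\begin{lemma}\label{lem:qual}
If $|X_n|=|Y_n|=1$ and $\cD_{\tau_n}(X_n,Y_n)\to0$, then $\cA(X_n,Y_n)\to0$.
\end{lemma}

\begin{proof}
Note that $\tau_n\to0$. Suppose that $\cA(X_n,Y_n)>\delta_0>0$ along a subsequence. We may take $\delta_0$ small and, by approximation, the sets bounded.

With $Z=\{g_{X,Y}>\tau\}$ we have $N_\tau(X,Y)=|Z|+\tau^{-1}\int_{\R^d\setminus Z}g_{X,Y}$, and for any other $Z$ the right side is an upper bound for $N_\tau$. Apply (F) to the triple $(X_n,Y_n,Z_n)$. Along the path, $N_{\tau_n}$ never exceeds its initial value. So we may assume that $\cA(X_n,Y_n)=\delta_0$.

By affine invariance and John's theorem, we may also assume that $|X_n\sd G_n|+|Y_n\sd G_n|\le2\delta_0$, for convex bodies $G_n\subset B(0,R)$ with $R=R(d)$.

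Choose $R'$ with $(1-t)R'-tR>R$, and suppose that $|X_n\setminus B(0,R')|\ge\tau_n$. By \eqref{eq:small}, this set and $Y_n\cap B(0,R)$ contribute at least $t^d(1-2\delta_0)$ to $N_{\tau_n}$ outside $B(0,R)$. By \eqref{eq:statBM}, the contribution inside is at least $1-2\delta_0-o(1)$. For small $\delta_0$ and large $n$ this is impossible. Thus the measure of $X_n$ outside a fixed ball tends to $0$, and the same holds for $Y_n$.

Pass to weak-$*$ limits $f,h,u$ in $L^\infty$ of $\one_{X_n}$, $\one_{Y_n}$ and $\min(g_{X_n,Y_n}/\tau_n,1)$. Then $\int f=\int h=1\ge\int u$. Apply \eqref{eq:limBM} to $X_n\cap B(x,r)$ and $Y_n\cap B(y,r)$. This gives
\[
\int_{B((1-t)x+ty,r)}u\ge\Big(\int_{B(x,r)}f\Big)^{1-t}\Big(\int_{B(y,r)}h\Big)^t.
\]
Represent each of $f,h,u$ at every point by the lower limit of its averages as $r\to0$. Then (PL) applies. After fixed translations of $X_n$ and $Y_n$, we have $f=h=u=\phi$ almost everywhere, with $\phi\le1$ log-concave.

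Let $\Omega$ be the interior of the support of $\phi$. It is convex, and $\phi$ is continuous on it. If $x\in\Omega$ and $\phi(x)>1-\kappa_1$, then \eqref{eq:dense} shows that $u=1$ near $x$. Hence $\{x\in\Omega:\phi(x)>1-\kappa_1\}$ equals $\{x\in\Omega:\phi(x)=1\}$, and is both open and closed in $\Omega$.

This set is nonempty when $\delta_0$ is small, because $X_n$ fills all but $2\delta_0$ of $G_n$, and a subsequence of the $G_n$ converges. So $\phi=\one_\Omega$. Then $|X_n\sd\Omega|+|Y_n\sd\Omega|\to0$, contradicting $\cA(X_n,Y_n)=\delta_0$.
\end{proof}

\subsection{The case $d=1$}
Take $v=1$. We may assume that $\eta=\cD_\tau(X,Y)$ is small, and we have $\tau\le\eta$. By Lemma~\ref{lem:qual}, after translations both sets are within $\eps$ of $[0,1]$, where $\eps\ge\eta$ is as small as we wish.

Choose $a_\pm$ with $|X\cap(-\infty,a_-]|=|X\cap[a_+,\infty)|=\tau$. Then $a_-\le2\eps$ and $a_+\ge1-2\eps$. Put
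\[
a_-'=\max(a_-,-t/4),\qquad a_+'=\min(a_+,1+t/4),\qquad z_\pm=(1-t)a_\pm'+t/2.
\]
The interval $[z_-,z_+]$ lies in $[t/4,1-t/4]$, where $g_{X,Y}\ge\tau$. By \eqref{eq:small}, the region to its left contributes at least $t|Y\cap(-\infty,\frac12]|$ to $N_\tau$. The region to its right contributes at least $t|Y\cap[\frac12,\infty)|$. Thus
\[
1+\eta\ge t+(1-t)(a_+'-a_-').
\]
For small $\eps$ this forces $a_\pm'=a_\pm$, and so $a_+-a_-\le1+C\eta$. Hence $X$ is within $C\eta$ of a unit interval. The same reasoning applies to $Y$.\qed

\subsection{The case $d\ge2$}
Let $\Theta(s)$ be the supremum of $\cA/\sqrt{v\cD_\tau}$ over all $X,Y,\tau$ with $\tau/v\ge s$. It is finite for each $s>0$. Suppose that it is unbounded. Choose $s_n\to0$, and $X,Y,\tau$ depending on $n$, with $v=1$, $\tau\ge s_n$, and
\begin{equation}\label{eq:extremal}
\cA\ge\tfrac12\Theta(s_n)\sqrt\eta,\qquad\text{where }\cA=\cA(X,Y),\quad\eta=\cD_\tau(X,Y).
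\end{equation}
Then $\sqrt\eta=o(\cA)$ and $C_0\tau^\gamma\le\eta\to0$. By Lemma~\ref{lem:qual}, affine invariance and compactness, we may assume that $X$ and $Y$ converge in measure to a convex body $K$ with $B(0,c)\subset K\subset B(0,C)$.

We will show, for every small $\rho>0$ and all large $n$, that
\begin{equation}\label{eq:goal}
\cA\le C\rho^{\gamma/2}\cA+O(\sqrt\eta).
\end{equation}
Constants implicit in $O(\cdot)$ may depend on $K$ and $\rho$, but $C$ does not. For small $\rho$, \eqref{eq:goal} contradicts $\sqrt\eta=o(\cA)$.

\smallskip\noindent\emph{Step 1: matched partitions.}
Let $P=P(\one)$ be a fixed polytope as in Lemma~\ref{lem:poly}, contained in the interior of $K$. Put $p_0=0$ and $b_0=0$, and for $0\le i\le N$ let
\[
\mu_\bb(x)=\max_{0\le l\le N}(p_l\cdot x-b_l),\qquad
Q_i(\bb)=\{x:p_i\cdot x-b_i=\mu_\bb(x)\}.
\]
These convex cells tile $\R^d$, and $Q_0(\bb)=P(\bb)$. Write $Q_i=Q_i(\one)$. If $\Pi_i$ is the $i$th facet of $P$, then $Q_i=\bigcup_{s\ge1}s\Pi_i$. With $\bar\bb=(1-t)\one+t\bb$ we have
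\begin{equation}\label{eq:cells}
(1-t)Q_i+tQ_i(\bb)\subset Q_i(\bar\bb).
\end{equation}

Let $X_i=X\cap Q_i$ and $v_i=|X_i|$. We claim that there is $\bb\to\one$ for which every $Y_i=Y\cap Q_i(\bb)$ has measure $v_i$. We use the standard variational argument for power diagrams (see \cite{AHA}). The function
\[
\bb\mapsto\int_Y(\mu_\bb-\mu_\one)+\sum_{i\ge1}v_i(b_i-1)
\]
is convex, with partial derivatives $v_i-|Y\cap Q_i(\bb)|$. As $n\to\infty$ it converges locally uniformly to
\[
\sum_{i\ge0}\int_{K\cap Q_i}\big(\mu_\bb(x)-p_i\cdot x+b_i\big)\,dx\ \ge0.
\]
The limit vanishes only if $K\cap Q_i\subset Q_i(\bb)$ for all $i$. Testing at a point of $\Pi_i\subset Q_0\cap Q_i$ then gives $b_i=1$. So for large $n$ the function has minimizers, and they tend to $\one$. This proves the claim.

Since $g_{X,Y}\to g_{K,K}$ uniformly, $g_{X,Y}\ge\tau$ on $P(\bar\bb)$ for large $n$. By \eqref{eq:cells},
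\[
|P(\bar\bb)|+\sum_{i\ge1}N_\tau(X_i,Y_i)\le N_\tau(X,Y)\le1+\eta.
\]
Because $\sum_{i\ge0}v_i=1$, it follows that
\begin{equation}\label{eq:budget}
\big(|P(\bar\bb)|-v_0\big)+\sum_{i\ge1}\cD_\tau(X_i,Y_i)
\le\eta\Big(1+2\sum_{i\ge1}v_i^{1-\gamma}\Big).
\end{equation}
We have $|P|,|P(\bb)|\ge v_0$. By the Brunn-Minkowski inequality the first term in \eqref{eq:budget} is nonnegative, as are the others. Lemma~\ref{lem:poly} therefore applies with $e=O(\eta)$, and gives
\begin{equation}\label{eq:fill}
|P\setminus X|+|P(\bb)\setminus Y|=O(\eta).
\end{equation}
It also shows that, after translating $Y$ and its cells by a vector tending to $0$,
\begin{equation}\label{eq:walls}
|\bb-\one|=O(\sqrt\eta).
\end{equation}

\smallskip\noindent\emph{Step 2: the gain on the boundary layer.}
Intersect the supporting half-spaces of $K$ whose normals form a $c\rho$-net of the sphere. This gives a polytope between $K$ and $(1+\rho/2)K$, with $N\le C\rho^{1-d}$ facets. Let $P$ be its dilate by $(1+3\rho)^{-1}$. Then
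\[
(1+2\rho)P\subset\operatorname{int}K,\qquad K\subset(1+3\rho)P.
\]
Carry out Step 1 for this $P$. Applying \eqref{eq:fill} to $(1+2\rho)P$ as well, we obtain
\begin{equation}\label{eq:fill2}
|(1+\rho)P\setminus X|+|(1+\rho)P\setminus Y|=O(\eta).
\end{equation}

For large $n$ we have $\sum_{i\ge1}v_i\le C\rho$. By H\"older's inequality and the identity $(d+1)\gamma=2$,
\[
\sum_{i\ge1}v_i^{1-\gamma}\le(C\rho)^{1-\gamma}N^\gamma\le C\rho^{\gamma-1}.
\]
Since $\tau/v_i\ge s_n$, the definition of $\Theta$ applies to each pair $(X_i,Y_i)$. The Cauchy-Schwarz inequality, \eqref{eq:budget} and \eqref{eq:extremal} yield
\begin{equation}\label{eq:gain}
\sum_{i\ge1}\cA(X_i,Y_i)\le\Theta(s_n)\big(C\rho\cdot\rho^{\gamma-1}\eta\big)^{1/2}\le C\rho^{\gamma/2}\cA.
\end{equation}

\smallskip\noindent\emph{Step 3: removing the translations.}
For $i\ge1$ choose a convex body $G_i$ and a vector $w_i$ with
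\[
\delta_i:=|X_i\sd G_i|+|Y_i\sd(G_i+w_i)|\le\cA(X_i,Y_i)+\eta.
\]
Both $G_i$ and $G_i+w_i$ converge to $K\cap Q_i$ in measure, hence in the Hausdorff metric. In particular $w_i\to0$.

Let $T_i=\{x\in Q_i:p_i\cdot x\le1+\rho\}$. By \eqref{eq:walls} and \eqref{eq:fill2}, $T_i$ lies in both $X_i$ and $Y_i$ up to measure $O(\sqrt\eta)$. Also $|Y_i\sd(X_i+w_i)|\le\delta_i$, while $X_i\subset Q_i$ and $Y_i\subset Q_i(\bb)$. Using \eqref{eq:walls} again, we find for both signs that
\[
|T_i\setminus(Q_i\pm w_i)|\le\delta_i+O(\sqrt\eta).
\]
Choose the sign so that $\pm p_i\cdot w_i\ge0$. Then $T_i\cap(Q_i\pm w_i)\subset T_i\pm w_i$. Since $|T_i\setminus(T_i+w_i)|=|T_i\setminus(T_i-w_i)|$, we obtain
\begin{equation}\label{eq:pin}
|T_i\setminus(T_i+w_i)|\le\delta_i+O(\sqrt\eta).
\end{equation}

Let $\pi$ be the orthogonal projection along $w\ne0$. For a convex body $T$, the measure $|T\setminus(T+w)|$ is the integral over $\pi T$ of the minimum of $|w|$ and the chord length. It is at most $|w||\pi T|$. For fixed $T$ and all small $w$ it is at least $\frac12|w||\pi T|$.

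For $x_0\in\Pi_i$ we have
\[
K\cap Q_i\subset\conv\big(\Pi_i\cup(1+3\rho)\Pi_i\big)\subset x_0+3(T_i-x_0).
\]
So for large $n$, $G_i$ lies in a translate of $4T_i$. Therefore \eqref{eq:pin} gives
\[
|G_i\sd(G_i+w_i)|\le4^d|T_i\setminus(T_i+w_i)|\le4^d\delta_i+O(\sqrt\eta).
\]
Let $H=P\cup\bigcup_{i\ge1}G_i$. Summing over $i$, and using \eqref{eq:fill}, \eqref{eq:walls} and \eqref{eq:gain}, we conclude that
\begin{equation}\label{eq:H}
\xi:=|X\sd H|+|Y\sd H|\le C\rho^{\gamma/2}\cA+O(\sqrt\eta).
\end{equation}

\smallskip\noindent\emph{Step 4: convexity.}
Let $r=\sqrt\eta$. Let $H'$ be the compact set of those $x\in H$ for which $X\cap Y$ has density at least $1-\kappa_1$ in $B(x,r)$. The set $H$ is a union of $N+1$ uniformly bounded convex bodies. So $B(x,r)\subset H$ for all $x\in H$ outside a set of measure $O(r)$. Chebyshev's inequality then gives $|H\setminus H'|\le C\xi+O(\sqrt\eta)$.

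By \eqref{eq:dense}, on $(1-t)H'+tH'$ we have, for large $n$,
\[
g_{X,Y}\ge\kappa_1\eta^{d/2}\ge\eta^{(d+1)/2}\ge\tau.
\]
Consequently
\[
|(1-t)H'+tH'|\le1+\eta\le|H'|+C\xi+O(\sqrt\eta).
\]
By (HST), both $X$ and $Y$ are within $C\xi+O(\sqrt\eta)$ of $\conv H'$. Together with \eqref{eq:H}, this proves \eqref{eq:goal} and Proposition~\ref{prop:core}.\qed

\section{Final steps}

A subscript $0$ on $\cK,\Phi,D$ refers to the subfamily of essential forms, and a subscript $\beta$ refers to a block, acting on its own variables. After a linear change of variables, $\Phi_0=\prod_\beta\Phi_\beta$. Every $L_j$ lies in $\cP$, so $\cK(\bB)=\cK_0(\bB)$. Hence, for arbitrary data,
\begin{equation}\label{eq:split}
D(\bE)=D_0(\bE)+\big|\{\bx\in\cK_0(\bE):L_j\bx\notin E_j\text{ for some }j\notin J_0\}\big|.
\end{equation}

Now let the data be admissible. To prove the inequality of Theorem~\ref{thm:stab}, we may assume that the sets are bounded and that $D(\bE)\le\eps$, with $\eps>0$ small. Put
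\[
\delta=\eps^{1/p},\qquad\eta_j=\eps^{1/(1+\alpha_j)}\quad\text{for tangent }j.
\]
Since $\alpha_j\ge1$, we have $\sqrt\eps\le\eta_j\le\delta$. Also $\sqrt\eps\le\delta$ in all cases. We must show that $\dist(\bE,\cM)\le C\delta$.

\subsection{The blocks}
By \eqref{eq:split}, $D_\beta(\bE)\le C\eps$ for each block. Apply Theorem~\ref{thm:rigid} to the rigid blocks, and translate $\bE$. We obtain, for each rigid $\beta$, a centered ellipsoid $S_\beta$ of measure $\omega$ with $|E_i\sd S_\beta|\le C\sqrt\eps$ for all $i\in\beta$. For a singleton $\beta=\{i\}$ put $S_\beta=E_i$. In either case let $A_i=E_i\cap S_\beta$ for $i\in\beta$. We claim that
\begin{equation}\label{eq:trunc}
D_\beta(\bA)\le C\eps.
\end{equation}

For a singleton the deficit is zero. For a rigid block we may take $S_\beta=B$. Inclusion-exclusion and \eqref{eq:bilinear} give
\begin{align*}
\Phi_\beta(\bA)&\ge\Phi_\beta(\bB)-\sum_{i\in\beta}\int_{B\setminus A_i}K_i,\\
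\Phi_\beta(\bA^\star)&\le\Phi_\beta(\bB)-\sum_{i\in\beta}\int_{B\setminus A_i^\star}K_i+C\eps.
\end{align*}
We have $K_i\ge K_i(1)$ on $B$, and $|B\setminus A_i|=|B\setminus A_i^\star|$. So $D_\beta(\bA)$ is at most $C\eps+\sum_i\int_{B\setminus A_i}(K_i-K_i(1))$. By \eqref{eq:Ulow} and \eqref{eq:Uup} this is at most $C\eps$, which proves \eqref{eq:trunc}. The same bound then holds for any union of blocks.

\subsection{The edges}

\begin{lemma}\label{lem:edge}
Let the tangent index $j$ meet $\beta$ and at least one other block. If $d\ge2$, then $E_j$ and $\sigma_{j\beta}S_\beta$ are within $C\sqrt{\eta_j}$ of translates of one convex body. If $d=1$, then $S_\beta$ is within $C\eta_j$ of an interval.
\end{lemma}

\begin{proof}
Write $\eta=\eta_j$ and $L_j=t\ell+(1-t)\ell'$. Here $\ell=\ell_{j\beta}$, and $\ell'$ is a form of norm $1$ in the span of the other blocks. As in \eqref{eq:join},
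\[
\alpha_j=\alpha(\ell)+\alpha(\ell')+\tfrac12(d+1).
\]
Apply Lemma~\ref{lem:marg}(c) to $\bA$ twice: for the block $\beta$ and the form $\ell$, and for the remaining blocks and the form $\ell'$. We obtain functions $0\le h,h'\le1$ of bounded support. By \eqref{eq:trunc}, both have integral at least $v=\omega-C\eta$. The function $h$ vanishes outside $\sigma_{j\beta}S_\beta$.

The two groups of variables are independent. With $\tau=\eta^{(d+1)/2}$, \eqref{eq:split} gives
\[
\iint h'(x)h(y)\one_{\R^d\setminus E_j}((1-t)x+ty)\,dx\,dy
\le C\eps\,\eta^{-\alpha(\ell)-\alpha(\ell')}=C\eta\tau.
\]
The left side is linear in each of $h,h'$. By the bathtub principle we can replace them in turn, without increasing it, by indicator functions of sets $Y\subset\{h>0\}$ and $X$, both of measure $v$. Then
\[
\int_{\R^d\setminus E_j}g_{X,Y}\le C\eta\tau.
\]
Hence $N_\tau(X,Y)\le\omega+C\eta$, and $\cD_\tau(X,Y)\le C\eta$. Since $|Y\sd\sigma_{j\beta}S_\beta|\le C\eta$, Proposition~\ref{prop:core} finishes the case $d=1$.

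For $d\ge2$ it gives $G,a,a'$ with $|X\sd(G+a)|+|Y\sd(G+a')|\le C\sqrt\eta$. Choose $X'\subset X\cap(G+a)$ and $Y'\subset Y\cap(G+a')$ of equal measure at least $\omega-C\sqrt\eta$. The function $\min(g_{X',Y'}/\tau,1)$ is supported in $G+(1-t)a+ta'$. By \eqref{eq:statBM} its integral is at least $\omega-C\sqrt\eta$, of which at most $C\eta$ lies outside $E_j$. So $E_j$ is within $C\sqrt\eta$ of that translate of $G$.
\end{proof}

\subsection{The clusters}
For each cluster we find a set $G$ of measure $\omega$, of the kind allowed by its type, such that each of its $S_\beta$ is within $C\delta$ of a translate of $\sigma_\beta G$. For a free cluster take $G=S_\beta$. If $d=1$, Lemma~\ref{lem:edge} allows us to take $G=[-1,1]$ for every other cluster.

Let $d\ge2$, and use only the edges of weight at most $k_*$. They determine the same clusters and types, and for them $\sqrt{\eta_j}\le\delta$. Along such an edge $\beta\beta'$, of sign $\sigma$, Lemma~\ref{lem:edge} shows that $S_{\beta'}$ is within $C\delta$ of a translate of $\sigma S_\beta$. It also shows that both sets are within $C\delta$ of convex bodies.

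In an ellipsoidal cluster, let $G$ be the ellipsoid of one rigid block. In a convex cluster, let $G$ be a convex body within $C\delta$ of one $\sigma_\beta S_\beta$. In a symmetric cluster, begin with such a body $G'$. Going around a negative cycle gives $|G'\sd(w-G')|\le C\delta$ for some $w$, and we let $G$ be the centered translate of $G'\cap(w-G')$. A dilation by $1+O(\delta)$ restores the measure $\omega$.

If $\beta$ is rigid, the centered ellipsoid $S_\beta$ is within $C\delta$ of a translate of the centered ellipsoid $G$. Comparing semi-axes in coordinates where $G=B$, we get $S_\beta\subset(1+C\delta)G$. Choose $\bv$ with component $0$ in the rigid blocks, and with the required translations in the singleton blocks. The resulting $\bM\in\cM$ satisfies
\[
|E_i\sd M_i|\le C\delta\qquad\text{for all }i\in J_0.
\]

\subsection{The tangent sets}
Let $A_i'=A_i$ in rigid blocks and $A_i'=E_i\cap M_i$ in singleton blocks. Then $|A_i'|\ge\omega-C\delta$, and $D_0(\bA')\le C\eps$ by \eqref{eq:trunc}.

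Fix a tangent index $j$. Put $M_j^+=(1+C\delta)G_{[j]}+L_j\bv$ if its cluster is ellipsoidal, and $M_j^+=M_j$ otherwise. By \eqref{eq:decomp} and convexity, $L_j$ maps $\cK_0(\bA')$ into $M_j^+$.

Apply Lemma~\ref{lem:marg}(c) to $\bA'$, with $\ell=L_j$ and $\eta=\eta_j$. The function $h$ is supported in $M_j^+$ and has integral at least $\omega-C\delta$. By \eqref{eq:split}, its integral outside $E_j$ is at most $C\eps\eta_j^{-\alpha_j}=C\eta_j$. So $|E_j\cap M_j^+|\ge\omega-C\delta$, and hence $|E_j\sd M_j|\le C\delta$. This proves the inequality of Theorem~\ref{thm:stab}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bE\in\cM$. We may take $\bv=0$. Each block attains its maximum, so $D_0(\bE)=0$. If $j$ is tangent and $\bx\in\cK_0(\bE)$, then every $\ell_{j\beta}\bx$ lies in the convex set $\sigma_jG_{[j]}=E_j$, and therefore so does $L_j\bx$. By \eqref{eq:split}, $D(\bE)=0$.

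Conversely, if $D(\bE)=0$, then $\bE$ is a limit in measure of elements of $\cM$. In a convex cluster a translation of $G$ can be absorbed into $\bv$. So in every cluster that is not free we may assume that $G$ has centroid $0$, and then $L_j\bv$ is the centroid of $M_j$. Convex bodies of measure $\omega$ that converge in measure also converge in the Hausdorff metric. The centroids therefore converge, and the sets $G$ converge to sets of the same kind. Free clusters impose no condition. Thus $\bE\in\cM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slack}]
By \eqref{eq:split}, $D(\bE)=0$ if and only if two conditions hold. The sets with nonslack indices must form a maximizer for their admissible subfamily. Also, for each slack $j$, the image of Lebesgue measure on $\cK_0(\bE)$ under $L_j$ must be carried by $E_j$.

Under the first condition, this image is a constant multiple of the translate by $L_j\bv$ of a convolution of measures, one for each block met by $j$. The measure for $\beta$ has the same null sets as Lebesgue measure on $t_{j\beta}\sigma_{j\beta}\sigma_\beta G_{[\beta]}$. This is evident for singletons, and follows from Lemma~\ref{lem:marg}(a) for rigid blocks. The corollary follows.
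\end{proof}

\section{Optimality of the exponent}

Assume that the data are admissible and $|J|>m$. Then there is a tangent index or a rigid block. We exhibit tuples with $\dist(\bE,\cM)\ge cs$ and $D(\bE)\le Cs^p$ as $s\to0^+$.

Suppose that the essential sets are convex bodies whose support functions are close to $1$ in $C^2$. For tangent $j$ write $L_j=\sum_i\lambda_i\epsilon_iL_i$. Here $\epsilon_i=\pm1$, the forms $\epsilon_iL_i$ are the vertices of the smallest face containing $L_j$, and the $\lambda_i>0$ sum to $1$. Then $L_j$ maps $\cK_0(\bE)$ into $H_j=\sum_i\lambda_i\epsilon_iE_i$, and
\begin{equation}\label{eq:cap}
\big|\{\bx\in\cK_0(\bE):\dist(L_j\bx,\partial H_j)\le s\}\big|\le Cs^{1+\alpha_j}.
\end{equation}
To see this, fix $y=L_j\bx$ within $s$ of a supporting hyperplane of $H_j$. Each $\epsilon_iL_i\bx$ then lies in the parallel cap of $\epsilon_iE_i$ of height $s/\lambda_i$, which has measure $O(s^{(d+1)/2})$. Use $L_j$, together with $k_j$ of these forms and further essential forms, as coordinates. This gives \eqref{eq:cap}.

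\subsection{Translating one set}
Let $j$ be tangent or belong to a rigid block. Translate the $j$th ball of $\bB$ by a vector of length $s$. The form $L_j$ is a linear combination of other forms in its cluster, and for every $\bM\in\cM$ the centroids of the $M_i$ satisfy the same relation. A convex body within a small distance $\xi$ of a unit ball, in measure, has its centroid within $C\xi$ of the center. Hence $\dist(\bE,\cM)\ge cs$.

If $j$ is tangent, \eqref{eq:split} and \eqref{eq:cap} give $D(\bE)\le Cs^{1+\alpha_j}$. If there are no tangent indices, then $D(\bE)\le Cs^2$ by the identity in \eqref{eq:Ulow}, because $K_j$ is Lipschitz near the unit sphere. These examples suffice unless $d\ge2$, $k_*\ge1$ and $p=2+(d+1)k_*$.

\subsection{Changing one shape}
In that remaining case, let $\Gamma'$ be the graph of the subfamily obtained by removing the tangent indices with $k_j\ge k_*$. By the definition of $k_*$, one of the following occurs.
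\begin{enumerate}
\item Two clusters of $\Gamma'$ lie in the same cluster of $\Gamma$. Select one of them, and let $G_s=\operatorname{diag}(e^s,e^{-s},1,\dots,1)B$.
\item Some convex cluster of $\Gamma'$ is a symmetric cluster of $\Gamma$. Select it, and let $G_s$ be the body with support function $1+s\operatorname{Re}(\theta_1+i\theta_2)^3$, dilated to have measure $\omega$.
\end{enumerate}
Take the maximizer \eqref{eq:max} for the subfamily that has $\bv=0$, the set $G_s$ in the selected cluster, and $B$ in the others.

For each removed index $j$, the support function of $H_j$ is $1+s\phi+O(s^2)$ in $C^2$, with $\int\phi\,d\theta=0$. So $|H_j|=\omega+O(s^2)$. Let $E_j$ be the dilate of $H_j$ of measure $\omega$. By \eqref{eq:split}, and \eqref{eq:cap} with $Cs^2$ in place of $s$,
\[
D(\bE)\le C\sum_{k_j\ge k_*}s^{2+2\alpha_j}\le Cs^{2+(d+1)k_*}.
\]

In any element of $\cM$, the sets in one cluster agree up to translation and reflection, and the sets in a symmetric cluster are centrally symmetric. Thus $2\dist(\bE,\cM)$ is at least $\inf_w|G_s\sd(B+w)|$ in the first case, and at least $\inf_w|G_s\sd(w-G_s)|$ in the second.

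Only $|w|=O(s)$ need be considered. The radial functions of the two bodies then differ by $s\phi-w\cdot\theta+O(s^2)$, where $\phi$ is a fixed nonzero spherical harmonic of degree $2$ or $3$. Such a $\phi$ has positive $L^1$ distance from the linear functions. Hence $\dist(\bE,\cM)\ge cs$. This completes the proof of Theorem~\ref{thm:stab}.\qed

\end{document}
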